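\documentclass[a4paper,10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\DeclareMathOperator{\sech}{sech}
\DeclareMathOperator{\Ric}{Ric}
\newcommand{\R}{\mathbb{R}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cL}{\mathcal{L}}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\title[Embedded minimal $k$-noids of arbitrary genus]{Embedded minimal $k$-noids and saddle towers\\ of arbitrary genus in $\HH^2\times\R$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 53A10; Secondary 53C42}
\keywords{Minimal surfaces, finite total curvature, minimal $k$-noids, saddle towers, gluing construction}

\begin{document}

\begin{abstract}
For all $g\geq0$ and $k\geq3$, we construct properly embedded minimal surfaces in $\HH^2\times\R$ with finite total curvature, genus $g$ and $k$ ends asymptotic to vertical planes. This completes the list of topological types of such surfaces. We also obtain embedded examples with genus $g$ and $2k$ ends in the quotient by any vertical translation, embedded genus one $k$-noids with dihedral symmetry for all $k\geq3$, and $k$-noids of any positive genus with no symmetries.
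\end{abstract}

\maketitle

\section{Introduction}

Complete minimal surfaces of finite total curvature in $\HH^2\times\R$ have a rigid structure at infinity. By the work of Hauswirth and Rosenberg~\cite{HR}, Hauswirth, Nelli, Sa Earp and Toubiana~\cite{HNST}, and Hauswirth, Menezes and Rodr\'iguez~\cite{HMR}, such a surface $\Sigma$ is proper, has finite topology, and approaches a polygon of ideal horizontal and vertical geodesics along each end. If $\Sigma$ has genus $g$ and $k$ ends, and these polygons have altogether $m$ sides in $\HH^2\times\{+\infty\}$, then
\[\int_\Sigma K=2\pi(2-2g-k-m).\]
The simplest ends are those \emph{asymptotic to a vertical plane} $\Gamma\times\R$, where $\Gamma\subset\HH^2$ is a geodesic: they are normal graphs, over the complement of a compact subset of the plane, of a function that tends to zero. All the ends are of this kind when $m=k$.

Much less is known about which topological types occur. The main examples are the following (see~\cite[\S2]{CIR} for a recent account).
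\begin{itemize}[leftmargin=2em]
\item Vertical planes, ideal Scherk graphs~\cite{CR} and twisted Scherk surfaces~\cite{PR} have $g=0$ and $k=1$. The maximum principle shows that only the planes have $k=m=1$.
\item Morabito and Rodr\'iguez~\cite{MorRod} and Pyo~\cite{Pyo} found embedded $k$-noids with $g=0$ and $m=k\geq2$. Those with $k=2$, called horizontal catenoids, are the only complete connected minimal surfaces of finite total curvature with two ends, both asymptotic to vertical planes~\cite{HNST,HMR}.
\item Mart\'in, Mazzeo and Rodr\'iguez~\cite{MMR} glued horizontal catenoids to obtain embedded examples of any genus $g$ with $m=k$, provided that $k\geq k_0(g)$ is large.
\item Castro-Infantes and Manzano~\cite{CM} used conjugation to obtain dihedrally symmetric examples with $g=1$ and any $m=k\geq3$. These are Alexandrov-embedded, and it was left open whether some of them are embedded.
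\end{itemize}

It was suggested in~\cite{MMR} that the number of ends of an embedded example should be bounded from below in terms of the genus, and the bound $k\geq2g+1$ was conjectured for surfaces made of catenoids with small necks. Kloeckner and Mazzeo~\cite[after Proposition~4.6]{KM} later raised the opposite possibility, that three ends suffice for every genus. The least number of ends is still posed as a question in~\cite{CIR}. We answer it for ends asymptotic to vertical planes.

\begin{theorem}\label{thm:knoids}
For all $g\geq0$ and $k\geq3$, there are connected properly embedded minimal surfaces in $\HH^2\times\R$ with genus $g$, total curvature $-4\pi(g+k-1)$ and $k$ ends asymptotic to vertical planes, symmetric with respect to a horizontal plane. The asymptotic planes can be prescribed in a non-empty open set of $k$-tuples, which gives $2k-3$ parameters up to isometries.

Consequently, a connected properly embedded minimal surface with finite total curvature, genus $g$ and $k$ ends asymptotic to vertical planes exists if and only if $k\geq3$ or $(g,k)\in\{(0,1),(0,2)\}$.
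\end{theorem}

The proof joins $k$ nearly coincident vertical planes by small catenoidal necks. The planes are nested, instead of bounding a convex region as in~\cite{MorRod,CM}. Two close planes move apart like $\cosh s$ along $\HH^2$, and this confines the necks between them near a vertical line. Along that line the necks repel each other, but they are attracted by the necks on the other side of either plane. One neck between the second and third planes can therefore hold arbitrarily many necks between the first and second.

The use of small necks in this problem was proposed in~\cite{MMR}. Stacks of planes with balanced necks come from Traizet's work in $\R^3$~\cite{Tra}; see also Chen, Connor and Li~\cite{CCL} for periodic surfaces and Wiygul~\cite{Wiy} for stacks in $\mathbb S^3$. Modelling the sheets on Green functions of the Jacobi operator, and solving modulo an approximate kernel, are ideas of Kapouleas~\cite{Kap}. Interaction energies built from such Green functions are studied by Chu and Stern~\cite{CS}. We prove here all the gluing results that we need. They apply equally well to periodic surfaces.

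\begin{theorem}\label{thm:towers}
For all $g\geq0$, $k\geq3$ and every non-trivial vertical translation, there are connected properly embedded minimal surfaces in $\HH^2\times\R$ invariant by that translation whose quotients have genus $g$, total curvature $-4\pi(g+k-1)$ and $2k$ ends asymptotic to vertical planes.
\end{theorem}

A different arrangement of the planes shows that Theorems~1 and~2 of~\cite{CM} hold with \emph{embedded} in place of \emph{Alexandrov-embedded}.

\begin{theorem}\label{thm:dihedral}
For each $k\geq3$ and each sufficiently small $\eps>0$, there is a properly embedded minimal surface in $\HH^2\times\R$ with genus $1$, total curvature $-4k\pi$ and $k$ ends asymptotic to vertical planes, consecutive ones being at distance $\eps$. It is dihedrally symmetric with respect to $k$ vertical planes and symmetric with respect to a horizontal plane. The same holds, with $2k$ ends, in the quotient by any non-trivial vertical translation.
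\end{theorem}

Finally, it is asked in~\cite{MMR} whether there are examples with ends asymptotic to vertical planes and no horizontal plane of symmetry.

\begin{theorem}\label{thm:nosym}
For all $g\geq1$ and $k\geq3$, there is a connected properly embedded minimal surface in $\HH^2\times\R$ with finite total curvature, genus $g$ and $k$ ends asymptotic to vertical planes that is invariant by no isometry other than the identity.
\end{theorem}

Section~\ref{sec:prelim} collects some facts about graphs over vertical planes and about the catenoid. Section~\ref{sec:construction} contains the construction and the proofs of the four theorems.

\section{Preliminaries}\label{sec:prelim}

Fix $T\in(0,\infty]$, let $\TT=\R/T\mathbb Z$ (with $\TT=\R$ if $T=\infty$), and let $M=\HH^2\times\TT$. We call $P=\Gamma\times\TT$ a vertical plane in both cases. In Fermi coordinates $(s,t,\sigma)$ around $P=\{\sigma=0\}$, the metric of $M$ is
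\begin{equation}\label{eq:metric}
\cosh^2\!\sigma\,\mathrm ds^2+\mathrm dt^2+\mathrm d\sigma^2.
\end{equation}
Thus $x=(s,t)$ is a flat coordinate on $P$, and $\partial_s$ and $\partial_t$ are Killing fields. The translations along the geodesic $\{s=0\}$ of $\HH^2$ are the flow of $\cosh s\,\partial_\sigma-\sinh s\tanh\sigma\,\partial_s$. Hence the translation of length $\lambda$ has the form
\begin{equation}\label{eq:translation}
(s,t,\sigma)\mapsto(s,t,\sigma+\lambda\cosh s)+\lambda^2\Phi_1+\lambda\sigma\Phi_2,
\end{equation}
where $\Phi_1$ and $\Phi_2$ are smooth functions of $(\lambda,s,\sigma)$.

Given a surface with unit normal $N$ and second fundamental form $A$, we write $H$ for the trace of $A$ and $\nu=\langle N,\partial_t\rangle$. The linearization of $H$ under normal variations is $\Delta+|A|^2+\Ric(N,N)$, where $\Ric(N,N)=\nu^2-1$. If $H=0$, then $K=-\nu^2-\frac12|A|^2$.

The graph $\sigma=u(x)$ has area element
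\[\mathcal A(u,\nabla u)=\bigl(\cosh^2\!u\,(1+u_t^2)+u_s^2\bigr)^{1/2}=1+\tfrac12(u^2+|\nabla u|^2)+O\bigl((|u|+|\nabla u|)^4\bigr).\]
Its mean curvature is therefore
\begin{equation}\label{eq:H}
H=\Delta u-u+\langle B_2(u,\nabla u),\nabla^2u\rangle+B_3(u,\nabla u),
\end{equation}
where $B_2$ and $B_3$ are smooth and vanish at the origin to orders $2$ and $3$.

Let $K_0$ be the modified Bessel function, and let $G(x)=\sum_{m\in\mathbb Z}K_0(|x+(0,mT)|)$, or $G(x)=K_0(|x|)$ if $T=\infty$. The function $G$ is positive, even in $s$ and in $t$, and satisfies $\Delta G=G$ off the origin. It is $O(e^{-|x|})$ at infinity, together with its derivatives. There is a constant $\gamma$ such that, near the origin,
\begin{equation}\label{eq:G}
G(x)=-\log|x|+\gamma+O(|x|),
\end{equation}
and the bound on the error persists after applying $|x|\nabla$ any number of times. Moreover,
\begin{equation}\label{eq:convex}
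\partial_t^2G(0,t)>0\quad\text{for }0<t<T,\qquad\partial_t^2G(d,0)<0\quad\text{for }d>0.
\end{equation}
The first inequality holds because $K_0''>0$. The second follows from $K_0'<0$ if $T=\infty$. If $T<\infty$, it follows from the Fourier series
\[G(d,t)=\frac\pi T\sum_{m\in\mathbb Z}\frac{e^{-\omega_md}}{\omega_m}\cos\frac{2\pi mt}{T},\qquad\omega_m=\sqrt{1+(2\pi m/T)^2}.\]

The \emph{flux} of a Killing field $X$ along a curve in a surface is the integral of the product of $X$ with the unit conormal. By the divergence theorem, the outward flux along the boundary of a compact region equals the integral of $H\langle N,X\rangle$ over the region.

\begin{lemma}\label{lem:flux}
Let $X\in\{\partial_s,\partial_t\}$, let $D\subset P$ be a smooth compact domain with outer normal $\eta$, and let $u$ be $C^1$-small near $\partial D$. The outward flux of $X$ in the graph of $u$ along $\partial D$ equals $\frac12\mathcal B(u,u)+O\bigl(\int_{\partial D}(|u|+|\nabla u|)^4\bigr)$, where
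\[\mathcal B(u,v)=\int_{\partial D}\bigl(uv+\langle\nabla u,\nabla v\rangle\bigr)\langle X,\eta\rangle-X(u)\,\eta(v)-X(v)\,\eta(u).\]
If $D$ is a round disk centered at $p$ and $u=w-aG(\cdot-p)$, with $\Delta w=w$ on $D$, then $\frac12\mathcal B(u,u)=-2\pi a\,X(w)(p)$.
\end{lemma}

\begin{proof}
The flux is $\int_{\partial D}\mathcal A\langle X,\eta\rangle-X(u)\langle\partial\mathcal A/\partial(\nabla u),\eta\rangle$. The first claim follows by expanding $\mathcal A$, since $\int_{\partial D}\langle X,\eta\rangle=0$.

If $\Delta u=u$ and $\Delta v=v$, the integrand of $\mathcal B(u,v)$ is the normal component of a divergence-free field. Hence $\mathcal B(w,w)=0$, and we can shrink the disk to compute the other terms. Writing $G$ for $G(\cdot-p)$, we have $\mathcal B(G,G)=0$ because the integrand is odd about $p$. On a circle of small radius $r$, the integrand of $\mathcal B(w,G)$ is $X(w)/r+O(|\log r|)$, so $\mathcal B(w,G)=2\pi X(w)(p)$.
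\end{proof}

In its usual conformal coordinates $(y,\theta)$, the Euclidean catenoid has Jacobi operator proportional to $\partial_y^2+\partial_\theta^2+2\sech^2y$. We will need the following inequality.

\begin{lemma}\label{lem:cylinder}
Let $Y\geq2$, and let $\phi\in W^{1,2}([-Y,Y]\times\mathbb S^1)$ be such that $\phi(0,\cdot)$ is orthogonal to $1$, $\cos\theta$ and $\sin\theta$. Then $q(\phi)=\int(\phi_y^2+\phi_\theta^2-2\sech^2\!y\,\phi^2)$ is non-negative, and
\[\int\phi^2\leq2Y^2q(\phi)+2Y\int_{\{|y|\geq Y-1\}}\phi^2.\]
\end{lemma}

\begin{proof}
We can treat each Fourier mode $f(y)\cos m\theta$ or $f(y)\sin m\theta$ separately, and each half of the cylinder separately. Put $q_0=\int_0^Y(f'^2-2\sech^2\!y\,f^2)$. If $m\geq2$, then $q_0+m^2\int f^2\geq\int f^2$. If $m\leq1$, then $f(0)=0$. As $\psi=\tanh y$ solves $\psi''+2\sech^2\!y\,\psi=0$, an integration by parts gives
\[q_0=\int_0^Y\psi^2\bigl((f/\psi)'\bigr)^2+\frac{\psi'(Y)}{\psi(Y)}f(Y)^2\geq0.\]
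This settles $m=1$. For $m=0$, since $\psi$ is increasing, we have for $0<y\leq y'\leq Y$
\[|f(y)|\leq|f(y')|+\int_y^{y'}\psi\,|(f/\psi)'|\leq|f(y')|+(Yq_0)^{1/2}.\]
Square this inequality, integrate it over $y\in[0,Y-1]$ and $y'\in[Y-1,Y]$, and add $\int_{Y-1}^Yf^2$ to both sides.
\end{proof}

\section{Construction of embedded $k$-noids and saddle towers}\label{sec:construction}

We treat finite and infinite $T$ together. Fix the number $k$ of planes, the number $n$ of necks, and $0<\delta\leq\frac1{10}\min\{1,T\}$. The parameter $\eps>0$ is always assumed small enough, and $L=|\log\eps|$. The constants $c,C>0$, the smallness of $\eps$, and the bounds in $O(\cdot)$ and $o(\cdot)$ depend only on $k$, $n$, $\delta$ and $T$.

\subsection{The gluing construction}

A \emph{configuration} consists of the following data.
\begin{enumerate}[label=(C\arabic*),leftmargin=3em]
\item Vertical planes $P_1,\dots,P_k$ at mutual distances at least $\delta\eps$.
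\item For each \emph{neck} $j\in\{1,\dots,n\}$, two of these planes, $P_j^+$ and $P_j^-$, at distance $\eps\alpha_j$, with $\delta\leq\alpha_j\leq1/\delta$. \emph{Chart $j$} is the system of Fermi coordinates around the vertical plane midway between them, with $s=0$ on their common perpendiculars and $P_j^\pm\subset\{\pm\sigma>0\}$. We require that no other plane meets the region $R_j$ of points with $|s|\leq2$ lying between $P_j^-$ and $P_j^+$. We also require that the graph with the planes as vertices and the necks as edges is connected.
\item For each $j$, a position $p_j=(s_j,t_j)$ with $|s_j|\leq1$. The \emph{center} of neck $j$ is the point $(p_j,0)$ of chart $j$. The centers are at mutual distances at least $10\delta$.
\end{enumerate}
The translations~\eqref{eq:translation} of lengths $\pm\eps\alpha_j/2$ turn chart $j$ into Fermi coordinates around $P_j^\pm$. This makes $x$ a flat coordinate on both planes, and marks on each of them the point $x=p_j$. Different marked points of one plane are at least $9\delta$ apart. Near neck $j$ we write $r=|x-p_j|$.

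Let $a_1,\dots,a_n>0$. If neck $j$ is attached to a plane $P$, let $G_j$ be the translate of $G$ on $P$ with pole at the marked point, and let $e_j$ be the unit normal of $P$ pointing towards the other plane of the neck. The \emph{sheet} over $P$ is the normal graph of $\sum_ja_jG_je_j$, where the sum runs over the necks attached to $P$. On $P_j^\pm$ we define
\begin{equation}\label{eq:w}
w_j^\pm=\tfrac12\eps\alpha_j\cosh s-\sum_{i\neq j}\kappa_ia_iG_i.
\end{equation}
Here $i$ runs over the other necks attached to $P_j^\pm$, and $\kappa_i=\langle e_i,e_j\rangle\in\{1,-1\}$. Note that $\Delta w_j^\pm=w_j^\pm$ for $r\leq4\delta$.

We choose the $a_j$ so that
\begin{equation}\label{eq:matching}
w_j^+(p_j)+w_j^-(p_j)=2a_j\bigl(\log(2/a_j)+\gamma\bigr),\qquad j=1,\dots,n.
\end{equation}
With $a_j=\eps\xi_j/(2L)$, this system reads
\[\xi_j=\frac{\alpha_j\cosh s_j-L^{-1}\sum_ic_{ij}\xi_i}{1+L^{-1}(\log(4L/\xi_j)+\gamma)},\]
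where the $c_{ij}$ are bounded. The right-hand side is a contraction of $[\delta/2,2/\delta]^n$. Its fixed point depends continuously on the configuration and gives
\begin{equation}\label{eq:a}
a_j=\frac{\eps}{2L}\bigl(\alpha_j\cosh s_j+o(1)\bigr).
\end{equation}

In the estimates of this subsection, $O(f)$ also bounds the derivatives of any fixed order. Near the necks these are taken with respect to $r\nabla$, or equivalently to the variables $y$ and $\theta$ below.

For $\frac12\eps^{1/2}\leq r\leq4\delta$, the sheet over $P_j^\pm$ is the graph of a function of size $O(\eps)$. Passing to chart $j$ by~\eqref{eq:translation} adds $\pm\frac12\eps\alpha_j\cosh s$ to $\sigma$ and produces errors $O(\eps^2)$ in $s$ and $\sigma$. So in chart $j$ this sheet is the graph
\begin{equation}\label{eq:sheet}
\pm\sigma=w_j^\pm(x)-a_jG(x-p_j)+O(\eps^2),\qquad\eps^{1/2}\leq r\leq3\delta.
\end{equation}
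Let $b_j=\frac12(w_j^+(p_j)-w_j^-(p_j))$. By~\eqref{eq:G} and~\eqref{eq:matching}, the right-hand side of~\eqref{eq:sheet} equals $\pm b_j+a_j\log(2r/a_j)+O(\eps r)$. Now consider the Euclidean catenoid
\begin{equation}\label{eq:catenoid}
x=p_j+a_j\cosh y\,(\cos\theta,\sin\theta),\qquad\sigma=b_j+a_jy.
\end{equation}
Its halves are the graphs $\pm\sigma=\pm b_j+a_j\log(2r/a_j)+O(a_j^3/r^2)$. Hence they differ from the sheets by $O(\eps r)$ for $\eps^{1/2}\leq r\leq3\delta$.

The \emph{initial surface} $S$ is obtained from the sheets by replacing, for each $j$, the two graphs over $r\leq\eps^{1/2}$ by the catenoid~\eqref{eq:catenoid}. On $\eps^{1/2}\leq r\leq2\eps^{1/2}$ we interpolate with a fixed cut-off function of $r/\eps^{1/2}$, which changes the sheets by $O(\eps^{3/2})$. Color the components of $M\setminus\bigcup P_\ell$ alternately black and white. The normals of the sheets pointing to the black side extend over the catenoids, so $S$ has a global unit normal $N$.

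Let $\mathcal C_j(R)\subset S$ be the annulus $r\leq R$ around neck $j$, and $\mathcal C_j=\mathcal C_j(\delta)$. For $R\leq3\delta$ it is parametrized by~\eqref{eq:catenoid} with a term $O(\eps r)$ added to $\sigma$. The annulus $\mathcal C_j$ corresponds to $|y|\leq Y_j$, where $a_j\cosh Y_j=\delta$, so that $Y_j\leq2L$.

Let $\rho$ be a fixed smooth non-decreasing function of $r$ on each $\mathcal C_j(2\delta)$, equal to $r$ on $\mathcal C_j$ and extended smoothly by $2\delta$ to the rest of $S$. Then $\rho\geq c\eps/L$. If $h$ is the induced metric of $S$, we set
\[\hat h=\rho^{-2}h,\qquad\cL=\rho^2\bigl(\Delta_h+|A|^2+\Ric(N,N)\bigr)=\Delta_{\hat h}+V,\]
and we write $\|\cdot\|_m$ for the norm of $W^{m,2}=W^{m,2}(S,\hat h)$.

\begin{lemma}\label{lem:initial}
The metric $\hat h$ is complete and has uniformly bounded geometry. The quantities $\rho^{-1}A$, $\mathrm d\log\rho$ and $V$ are uniformly bounded with respect to $\hat h$, together with their derivatives. Furthermore:
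\begin{enumerate}[label=\emph{(\alph*)},leftmargin=2em]
\item On $\mathcal C_j$ we have $\hat h=\mathrm dy^2+\mathrm d\theta^2+O(\eps)$, $V=2\sech^2y-\rho^2+O(\eps)$, and
\[(\langle N,\partial_s\rangle,\langle N,\partial_t\rangle)=\pm\sech y\,(\cos\theta,\sin\theta)+O(\eps).\]
\item Outside $\bigcup\mathcal C_j$ we have $A=O(\eps)$ and $V\leq-\delta^2/2$.
\item $\|\rho^2H\|_2\leq C\eps^{3/2}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Along $\mathcal C_j(3\delta)$ we have $\sigma=O(\eps)$. So the metric~\eqref{eq:metric} is Euclidean up to $O(\eps^2)$, and its Christoffel symbols are $O(\eps)$. The derivatives of the parametrization~\eqref{eq:catenoid} are $O(r)$, and they are perturbed by $O(\eps r)$. Therefore
\begin{equation}\label{eq:forms}
h=r^2(\mathrm dy^2+\mathrm d\theta^2)+O(\eps r^2),\qquad A=\pm a_j(\mathrm dy^2-\mathrm d\theta^2)+O(\eps r),
\end{equation}
and $N$ is within $O(\eps)$ of the normal of the catenoid. In particular, $\rho^2\nu^2=O(\eps^2)$, and (a) follows. Outside $\bigcup\mathcal C_j$, the surface consists of graphs of size $O(\eps/L)$ over the planes. This gives (b) and the uniform bounds.

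By~\eqref{eq:forms}, $\rho^2H=O(\eps r)$ on $\mathcal C_j(2\eps^{1/2})$, and this contributes at most $C\eps^{3/2}$ to the norm in (c). The rest of $S$ consists of graphs of solutions of $\Delta u=u$ with $|\nabla^mu|\leq C_m\eps\rho^{-m}e^{-D}$, where $D$ is the distance to the nearest marked point. There~\eqref{eq:H} gives $\rho^2H=O(\eps^3\rho^{-2}e^{-D})$. Since $\rho\geq2\eps^{1/2}$ on this part, it contributes at most $C\eps^2$.
\end{proof}

\subsection{Correcting the mean curvature}

Let $\zeta$ be a fixed cut-off function of $r$, equal to $1$ for $r\leq\delta/4$ and to $0$ for $r\geq\delta/2$. On $\mathcal C_j$ we define
\[Z_j^0=\zeta\sech y,\qquad Z_j^1=Z_j^0\cos\theta,\qquad Z_j^2=Z_j^0\sin\theta,\]
and we extend these functions by zero. Let $\Pi$ be the orthogonal projection of $L^2(S,\hat h)$ onto the span of all the $Z_j^1$ and $Z_j^2$.

\begin{lemma}\label{lem:linear}
The operator $\cL+\Pi:W^{4,2}\to W^{2,2}$ is an isomorphism, and its inverse has norm at most $CL^2$.
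\end{lemma}

\begin{proof}
Consider the quadratic form $Q(\phi)=\int_S(|\nabla\phi|^2-V\phi^2)$, computed with $\hat h$. Let $Q_0$ be the form obtained by replacing the integral over each $\mathcal C_j$ by $q(\phi)+\int\rho^2\phi^2\,\mathrm dy\,\mathrm d\theta$, with $q$ as in Lemma~\ref{lem:cylinder}. By Lemma~\ref{lem:initial},
\[|Q(\phi)-Q_0(\phi)|\leq C\eps\|\phi\|_1^2\leq C\eps\bigl(Q(\phi)+C\|\phi\|_0^2\bigr).\]
Let $\mathcal H\subset W^{1,2}$ be the subspace, of codimension $3n$, of functions orthogonal to $1$, $\cos\theta$ and $\sin\theta$ on each circle $y=0$. We have $\rho\geq\delta/e$ where $Y_j-1\leq|y|\leq Y_j$. So Lemmas~\ref{lem:cylinder} and~\ref{lem:initial}(b) give $Q_0(\phi)\geq cL^{-2}\|\phi\|_0^2$ on $\mathcal H$. As $\eps L^2\to0$, we deduce that
\begin{equation}\label{eq:coercive}
Q(\phi)\geq2\mu\|\phi\|_0^2\quad\text{for all }\phi\in\mathcal H,\qquad\text{where }\mu=cL^{-2}.
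\end{equation}

Let $\mathcal W$ be the span of the $3n$ functions $Z_j^m$. Their norms are bounded above and below, and they are orthogonal up to $O(\eps)$. Observe that $(\partial_y^2+2\sech^2y)\sech y=\sech y$, that $\rho^2\sech y=a_j\rho$, and that $\sech y\leq4a_j/\delta$ where $\zeta\neq1$. Hence Lemma~\ref{lem:initial}(a) gives
\begin{equation}\label{eq:Z}
\|\cL Z_j^0-Z_j^0\|_0+\|\cL Z_j^1\|_0+\|\cL Z_j^2\|_0\leq C\eps.
\end{equation}

We claim that $Q(\psi)\geq\mu\|\psi\|_0^2$ whenever $\psi\in W^{1,2}$ is $L^2$-orthogonal to $\mathcal W$. Indeed, for $Z\in\mathcal W$, \eqref{eq:Z} yields $Q(Z)\leq C\eps\|Z\|_0^2$ and $|Q(Z,\psi)|\leq C\eps\|Z\|_0\|\psi\|_0$. If the claim failed for $\psi$, then $Q(\phi)<2\mu\|\phi\|_0^2$ for every non-zero $\phi\in\mathcal W\oplus\R\psi$. This space has dimension $3n+1$, so it meets $\mathcal H$ non-trivially, contradicting~\eqref{eq:coercive}.

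Now decompose $\phi\in W^{2,2}$ as $Z+\psi$, with $Z\in\mathcal W$ and $\psi\perp\mathcal W$. Then $\Pi\psi=0$, and $\|(\cL+\Pi)Z-Z\|_0\leq C\eps\|Z\|_0$ by~\eqref{eq:Z}. Since $\cL+\Pi$ is symmetric,
\[\langle(\cL+\Pi)\phi,Z-\psi\rangle=\langle(\cL+\Pi)Z,Z\rangle+Q(\psi)\geq\mu\|\phi\|_0^2.\]
Thus $\|(\cL+\Pi)\phi\|_0\geq\mu\|\phi\|_0$. The operator $\cL+\Pi$ is self-adjoint with domain $W^{2,2}$, so it is onto $L^2$. We conclude by elliptic regularity and the estimate $\|\phi\|_4\leq C(\|(\cL+\Pi)\phi\|_2+\|\phi\|_0)$, which is uniform by Lemma~\ref{lem:initial}.
\end{proof}

Let $H_\phi$ be the mean curvature of the normal graph $z\mapsto\exp_z(\phi(z)N_z)$, regarded as a function on $S$. Recall that the $C^2$-norm with respect to $\hat h$ is bounded by $C\|\cdot\|_4$.

\begin{lemma}\label{lem:nonlinear}
There is a unique $\phi$ with $\|\phi\|_4\leq\eps^{4/3}$ such that $\rho^2H_\phi=-\Pi\phi$. Its normal graph $\Sigma$ is a smooth immersed surface. For fixed $\eps$, it depends continuously on the configuration, and it is invariant by every isometry of $M$ that preserves the configuration.
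\end{lemma}

\begin{proof}
Write $\rho^2H_\phi=\rho^2H+\cL\phi+\mathcal Q(\phi)$. Given $z\in S$, multiply the ambient metric by $\rho(z)^{-2}$. By Lemma~\ref{lem:initial}, a $\hat h$-ball of fixed radius about $z$ becomes a surface of uniformly bounded geometry in a space of uniformly bounded geometry. The displacement becomes $\phi/\rho(z)$, which is $O(L\eps^{1/3})$ in $C^2$, so the graph is immersed. The rescaled mean curvature $\rho(z)H_\phi$ is a smooth function of this displacement and its gradient, and is affine in its Hessian. We apply Taylor's formula on each ball, use that $W^{2,2}$ is an algebra in dimension two, and sum over a uniformly locally finite cover. Since $\rho\geq c\eps/L$, we get
\[\|\mathcal Q(\phi)-\mathcal Q(\phi')\|_2\leq CL\eps^{-1}(\|\phi\|_4+\|\phi'\|_4)\,\|\phi-\phi'\|_4\]
on the ball $\|\cdot\|_4\leq\eps^{4/3}$. On this ball, the map
\[\phi\mapsto-(\cL+\Pi)^{-1}\bigl(\rho^2H+\mathcal Q(\phi)\bigr)\]
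has Lipschitz constant at most $CL^3\eps^{1/3}$, and it sends $0$ to a function of norm at most $CL^2\eps^{3/2}$. So it is a contraction of the ball into itself. Its fixed point is smooth by elliptic regularity.

The initial surfaces of nearby configurations can be identified by diffeomorphisms that vary continuously and are induced by isometries between the planes outside a compact set. The contraction then varies continuously, and so does its fixed point. Finally, $S$, $\rho$ and $\Pi$ do not depend on labels or orientations, and reversing $N$ only changes the sign of $\phi$. The invariance therefore follows from uniqueness.
\end{proof}

Outside a compact set, $\Sigma$ consists of $k$ normal graphs over the planes $P_\ell$. The sheets decay exponentially and $\phi\in W^{4,2}$, so each of these graph functions $v$ satisfies
\begin{equation}\label{eq:ends}
\omega:=|v|+|\nabla v|+|\nabla^2v|\in L^2,\qquad\omega\to0\ \text{at infinity}.
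\end{equation}
Consider the curves $|x|=R$ if $T=\infty$, or $|s|=R$ if $T<\infty$. By~\eqref{eq:ends}, the integrals of $\omega^2$ over these curves tend to zero along some sequence $R\to\infty$. We call the curves of such a sequence \emph{large curves}.

Let $\Sigma_j$ be the annulus $r\leq\delta$ of $\Sigma$ around neck $j$. The mean curvature of $\Sigma$ is supported in the interior of $\bigcup\Sigma_j$. Using the Killing fields of chart $j$, we define the \emph{force} on neck $j$ as
\[F_j=(F_j^s,F_j^t)=-\frac1{2\pi a_j}\int_{\Sigma_j}H\,\bigl(\langle N,\partial_s\rangle,\langle N,\partial_t\rangle\bigr),\]
where $H$, $N$ and the area element are those of $\Sigma$. By Lemma~\ref{lem:nonlinear}, the forces are continuous in the configuration and equivariant under its symmetries.

\begin{lemma}\label{lem:forces}
The forces have the following properties.
\begin{enumerate}[label=\emph{(\alph*)},leftmargin=2em]
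\item If $F_j=0$ for all $j$, then $\Sigma$ is minimal.
\item $F_j=\nabla(w_j^++w_j^-)(p_j)+O(L\eps^{4/3})$. In particular, $F_j^s=\eps\alpha_j\sinh s_j+O(\eps/L)$.
\item $\sum_ja_jF_j^t=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
On $\Sigma_j$ we have $\rho^2H_\phi=\lambda_1Z_j^1+\lambda_2Z_j^2$ for some constants $\lambda_1,\lambda_2$. Since $\phi/\rho$ is $C^1$-small, Lemma~\ref{lem:initial}(a) shows that the area element of $\Sigma_j$ is $(1+o(1))\rho^2\,\mathrm dy\,\mathrm d\theta$, and that its normal satisfies the formula in that item with error $o(1)$. Hence $a_jF_j$ is the image of $(\lambda_1,\lambda_2)$ by a matrix of the form $\pm\mathrm{Id}+o(1)$. This proves (a).

The integral defining $F_j$ is the flux along $\partial\Sigma_j$. Near $r=\delta$, the surface $\Sigma$ consists of the two graphs $\pm\sigma=w_j^\pm-a_jG(\cdot-p_j)$, of size $O(\eps)$, up to an error $O(\eps^{4/3})$ in $C^1$. By Lemma~\ref{lem:flux}, the flux is $-2\pi a_j\nabla(w_j^++w_j^-)(p_j)+O(\eps^{7/3})$. Now (b) follows from~\eqref{eq:a} and~\eqref{eq:w}.

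The field $\partial_t$ is the same in all charts. So $-2\pi\sum a_jF_j^t$ is its flux along the large curves, which tends to zero by Lemma~\ref{lem:flux}. This proves (c).
\end{proof}

\subsection{The embeddedness problem}

\begin{lemma}\label{lem:embedded}
The surface $\Sigma$ is connected and properly embedded, and has genus $n-k+1$. It has $k$ ends if $T=\infty$ and $2k$ ends if $T<\infty$, and they are asymptotic to the planes $P_\ell$. If $\Sigma$ is minimal, its total curvature is $-4\pi n$.
\end{lemma}

\begin{proof}
We first locate the pieces of $S$. Outside $\bigcup\mathcal C_j$, each sheet lies within $C\eps/L$ of its plane. The part of $\mathcal C_j(2\delta)$ with $r\geq\eps^{1/2}$ consists of two graphs
\[\pm\sigma=\tfrac12\eps\alpha_j\cosh s-a_jG(x-p_j)+O(\eps/L),\]
and there $0<G(x-p_j)\leq L/2+C$. From~\eqref{eq:a} and $\frac12(1-\frac12\cosh1)>\frac1{10}$ we obtain
\begin{equation}\label{eq:gap}
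\tfrac1{10}\eps\alpha_j\leq\pm\sigma\leq\tfrac12\eps\alpha_j\cosh s+C\eps/L.
\end{equation}
On $\mathcal C_j(\eps^{1/2})$, the coordinate $\sigma$ lies between its two boundary values. So $\mathcal C_j(2\delta)$ lies within $C\eps/L$ of $R_j\cap\{|s|\leq\frac32\}$. By (C1) and (C2), this last set is at distance at least $\delta\eps$ from every plane other than $P_j^\pm$.

Suppose that $z,z'\in S$ have the same image in $\Sigma$. Their distance in $M$ is then $O(\eps^{4/3})$, which is $o(\eps/L)$. We claim that their $\hat h$-distance is $o(1)$.

If neither point lies in $\bigcup\mathcal C_j$, then both belong to the same sheet by (C1), and the claim holds because the sheet is a graph. If $z\in\mathcal C_j$, then $z'\in\mathcal C_j(2\delta)$ by (C3) and the first paragraph. If both points have $r\geq\eps^{1/2}$, they lie in the same graph by~\eqref{eq:gap}, and the claim holds again. Otherwise both have $r\leq2\eps^{1/2}$, where $S$ is within $O(\eps^{3/2})$ of the catenoid~\eqref{eq:catenoid}. Their coordinates $y$ and $\theta$ then differ by $O(\eps^{4/3}/a_j)=o(1)$. This proves the claim.

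After the rescaling in the proof of Lemma~\ref{lem:nonlinear}, the normal graph is $C^1$-close to the inclusion, so it is injective on $\hat h$-balls of a fixed radius. Hence $z=z'$. The surface $\Sigma$ is proper because $S$ is proper and $\phi$ is bounded.

Connectedness follows from (C2), and the description of the ends from~\eqref{eq:ends}. Each neck lowers the Euler characteristic by $2$. So $\chi(\Sigma)=k-2n$ if $T=\infty$ and $\chi(\Sigma)=-2n$ if $T<\infty$, and the genus is $n-k+1$ in both cases.

If $\Sigma$ is minimal, then $|K|=\nu^2+\frac12|A|^2\leq C\omega^2$ on the ends, so $K$ is integrable. The metric of the ends is flat up to $O(\omega^2)$ in $C^1$. Hence the total geodesic curvature of the large curves tends to $2\pi k$ if $T=\infty$ and to $0$ if $T<\infty$. The Gauss--Bonnet formula gives $\int_\Sigma K=-4\pi n$.
\end{proof}

\subsection{Solving the balancing problem}\label{subsec:balance}

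It remains to find configurations whose forces vanish. We use the following consequence of Brouwer degree. Suppose that a $C^1$ map between spaces of equal dimension has a \emph{non-degenerate} zero, that is, one where its differential is invertible. Then, given a small ball around that zero, every continuous map uniformly close enough to it on the ball also has a zero there.

Let $g\geq0$ and $k\geq3$, and take positive numbers $\beta_1,\dots,\beta_{k-1}$ and $d_2,\dots,d_{k-1}$. Choose inductively disjoint geodesics $\Gamma_1,\dots,\Gamma_k$, coherently oriented, such that:
\begin{itemize}[leftmargin=2em]
\item the distance from $\Gamma_\ell$ to $\Gamma_{\ell+1}$ is $\eps\beta_\ell$;
\item for $1<\ell<k$, the geodesic $\Gamma_\ell$ separates $\Gamma_{\ell-1}$ from $\Gamma_{\ell+1}$, and its common perpendicular with $\Gamma_{\ell+1}$ meets it at distance $d_\ell$ ahead of its common perpendicular with $\Gamma_{\ell-1}$.
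\end{itemize}
Let $P_\ell=\Gamma_\ell\times\TT$. A neck joining $P_\ell$ and $P_{\ell+1}$ is said to have \emph{level} $\ell$, and it has $\alpha_j=\beta_\ell$. We place $g+1$ necks of level $1$, at heights $t_1<\dots<t_{g+1}$, and a single neck of each level $\ell\geq2$, at a height denoted by $\tau_\ell$. Thus $n=g+k-1$, and $\Sigma$ has genus $g$. Conditions (C1)--(C3) hold with a fixed small $\delta$ as long as the $s_j$ are small and the other parameters stay close to fixed values.

Define the energy
\begin{align*}
E={}&2\beta_1^2\sum_{1\leq i<j\leq g+1}G(0,t_j-t_i)-\beta_1\beta_2\sum_{i=1}^{g+1}G(d_2,t_i-\tau_2)\\
&-\sum_{\ell=3}^{k-1}\beta_{\ell-1}\beta_\ell\,G(d_\ell,\tau_\ell-\tau_{\ell-1}),
\end{align*}
and the normalized forces
\[\Psi_\eps=\Bigl(\frac{F_j^s}{\eps\alpha_j},\,-\frac{2L\alpha_jF_j^t}{\eps}\Bigr)_{j=1,\dots,n}.\]
Another neck of the same level as $j$ appears in both $w_j^+$ and $w_j^-$, with $\kappa_i=1$. A neck of an adjacent level appears in one of them, with $\kappa_i=-1$. Therefore, by~\eqref{eq:a} and Lemma~\ref{lem:forces}(b), as $\eps\to0$ the map $\Psi_\eps$ converges to a smooth map $\Psi_0$, locally uniformly in all the parameters, and:
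\begin{itemize}[leftmargin=2em]
\item the $s$-components of $\Psi_0$ are $\sinh s_j$;
\item when all the $s_j$ vanish, the $t$-components of $\Psi_0$ are the partial derivatives of $E$ with respect to the heights of the necks.
\end{itemize}
The differential of $\Psi_0$ is block triangular. So its non-degenerate zeros can be found by setting all $s_j=0$ and working with $E$.

\begin{proof}[Proof of Theorems~\ref{thm:knoids} and~\ref{thm:towers}]
Fix $\beta_1=1$ and all the other $\beta_\ell$ and $d_\ell$, except $\beta_2$. Set all $\tau_\ell=0$. Up to a constant, $E$ equals
\[E_1(t)=2\sum_{i<j}G(0,t_j-t_i)+\beta_2\sum_iW(t_i),\qquad W(t)=G(d_2,0)-G(d_2,t).\]
By~\eqref{eq:convex}, there is $\lambda\in(0,T/2)$ such that the even function $W$ has $W''>0$ on $[-\lambda,\lambda]$. Also by~\eqref{eq:convex}, the Hessian of $E_1$ is positive definite on the convex set
\[\{-\lambda\leq t_1<\dots<t_{g+1}\leq\lambda\}.\]
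Since $E_1\to+\infty$ when two heights collide, $E_1$ has a unique minimum point $t^*$ in this set.

If $|t_i|=\lambda$ for some $i$, then $E_1(t)\geq\beta_2W(\lambda)$. On the other hand, at a fixed point $t$ with $\sum W(t_i)\leq\frac12W(\lambda)$, we have $E_1(t)\leq C+\frac12\beta_2W(\lambda)$. So we can fix $\beta_2$ large enough for $t^*$ to be an interior point, hence a non-degenerate critical point. By uniqueness, $t^*_{g+2-i}=-t^*_i$.

Let $\mathcal V$ be the linear space of positions that are symmetric under $t\mapsto-t$. It is given by $\tau_\ell=0$ for all $\ell$, together with $s_{g+2-i}=s_i$ and $t_{g+2-i}=-t_i$ at level $1$. By equivariance, $\Psi_\eps$ and $\Psi_0$ map a neighborhood in $\mathcal V$ of the point $(s,t)=(0,t^*)$ into $\mathcal V$. This point is a non-degenerate zero of $\Psi_0|_{\mathcal V}$.

Hence $\Psi_\eps$ has a zero in $\mathcal V$ for all small $\eps$, and for all values of the $2k-3$ parameters $(\beta_\ell,d_\ell)$ in a neighborhood of the chosen ones. By Lemmas~\ref{lem:nonlinear}, \ref{lem:forces} and~\ref{lem:embedded}, the resulting surface $\Sigma$ is minimal, properly embedded and symmetric under $t\mapsto-t$, and it has the stated genus, ends and total curvature. The parameters $(\eps\beta_\ell,d_\ell)$ determine the $k$-tuple of planes up to isometry, and every nearby $k$-tuple arises from nearby parameters. So the planes can be prescribed in an open set.

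For $T<\infty$, the preimage of $\Sigma$ in $\HH^2\times\R$ is connected and proves Theorem~\ref{thm:towers}. For $T=\infty$ we obtain the first part of Theorem~\ref{thm:knoids}.

In the second part, the pairs $(0,1)$ and $(0,2)$ are realized by vertical planes and horizontal catenoids. If $k=2$, the uniqueness theorem of~\cite{HNST,HMR} quoted in the introduction forces $g=0$. If $k=1$, take Fermi coordinates around the asymptotic plane. The function $\sinh\sigma$ tends to zero at infinity and satisfies $\Delta\sinh\sigma=(1+\nu^2)\sinh\sigma$ on the surface. It vanishes by the maximum principle, so the surface is the plane.
\end{proof}

\subsection{Examples with dihedral symmetry and with no symmetry}

The estimates above need no upper bound on the distance between the necks. This allows us to place one neck in each cusp of an almost ideal polygon.

\begin{proof}[Proof of Theorem~\ref{thm:dihedral}]
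Fix $o\in\HH^2$. Let $\Gamma_1,\dots,\Gamma_k$ be the images of a geodesic at distance $R$ from $o$ under the rotations of order $k$ about $o$, where
\[\cosh R\,\sin(\pi/k)=\cosh(\eps/2).\]
By the trigonometry of Lambert quadrilaterals, consecutive geodesics are at distance $\eps$. As $\eps\to0$, the $\Gamma_\ell$ converge from outside to the sides of a regular ideal $k$-gon, and the common perpendiculars of consecutive ones diverge to its vertices.

Join each pair of consecutive planes $\Gamma_\ell\times\TT$ by one neck. Orient the coordinate $s$ of each chart away from $o$, and put $p_j=(s_*,0)$ for all $j$, with $|s_*|\leq1$. For small $\eps$, this is a configuration with $n=k$, $\alpha_j=1$ and a fixed $\delta$. It is invariant by the dihedral group of the polygon and by $t\mapsto-t$.

By equivariance, $F_j^t=0$ for all $j$, and all the $F_j^s$ are equal. Their common value is continuous in $s_*$ and equals $\eps\sinh s_*+O(\eps/L)$, so it vanishes for some $s_*\in(-1,1)$. Lemmas~\ref{lem:nonlinear}, \ref{lem:forces} and~\ref{lem:embedded} complete the proof.
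\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:nosym}]
Let $T=\infty$ and $g\geq1$, and consider the configurations of Section~\ref{subsec:balance}. We fix $\beta_1=1$, $\tau_2=0$ and $t_{g+1}=1$, as well as $\beta_\ell$ and $d_\ell$ for $\ell\geq3$. The unknowns are all the $s_j$, the heights $t_1,\dots,t_g,\tau_3,\dots,\tau_{k-1}$, and $\beta_2$. By Lemma~\ref{lem:forces}(c), we may omit the equation $F^t=0$ of the neck of level $2$. This leaves as many equations as unknowns, and we look for a non-degenerate zero of the corresponding components of $\Psi_0$.

The equations $\partial E/\partial\tau_\ell=0$, $\ell\geq3$, do not involve the $t_i$. By~\eqref{eq:convex}, they have the non-degenerate solution $\tau_3=\dots=\tau_{k-1}=0$ for every $\beta_2$. The equations $\partial E/\partial t_i=0$, $1\leq i\leq g+1$, involve only the unknowns $t_1,\dots,t_g$ and $\beta_2$. To solve them, write $t_i=d_2z_i$ for $i\leq g$ and let $d_2\to0$. Since $rK_0'(r)=-1+O(r^2|\log r|)$, and this expansion can be differentiated, we have
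\[d_2\frac{\partial E}{\partial t_i}\to\frac{\partial U}{\partial z_i}\quad(i\leq g),\qquad\frac{\partial E}{\partial t_{g+1}}\to(2g-\beta_2)K_0'(1),\]
locally in $C^1$ with respect to $(z,\beta_2)$, where
\[U=\frac{\beta_2}2\sum_{i=1}^g\log(1+z_i^2)-2\sum_{1\leq i<j\leq g}\log(z_j-z_i).\]
This is an electrostatic energy of the kind studied by Stieltjes. For $\beta_2=2g$, the substitution $z_i=-\cot\vartheta_i$, with $0<\vartheta_1<\dots<\vartheta_g<\pi$, gives
\[U=-2\sum_i\log\sin\vartheta_i-2\sum_{i<j}\log\sin(\vartheta_j-\vartheta_i).\]
This function has positive definite Hessian and tends to $+\infty$ at the boundary of its domain. So it has a non-degenerate minimum. As $K_0'(1)\neq0$, the limit system has a non-degenerate zero in the variables $(z,\beta_2)$.

This zero persists for small $d_2$. Fix such a $d_2$, so small that $|t_i|<\frac14$ for $i\leq g$. For small $\eps$ we then obtain a configuration with vanishing forces, in which all the $|s_j|$ are much smaller than all the $d_\ell$. One neck of level $1$ has height $1$, and all the other necks have heights in $(-\frac12,\frac12)$. The surface $\Sigma$ is minimal and properly embedded, with the required topology and ends.

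Let $f=(f_1,f_2)$ be an isometry of $\HH^2\times\R$ that preserves $\Sigma$, where $f_1$ is an isometry of $\HH^2$ and $f_2(t)=\pm t+t_0$. By~\eqref{eq:forms} and Lemmas~\ref{lem:initial} and~\ref{lem:nonlinear}, the surface $\Sigma$ satisfies $|A|\leq C\eps/\rho^2$ everywhere and $|A|\geq cL/\eps$ on the circles $y=0$. So the invariant set $\{|A|\geq1/\eps\}$ is compact, meets every neck, and lies within $C\eps^{1/2}$ of the centers. Hence $f$ permutes the centers up to $O(\eps^{1/2})$.

The map $f_1$ permutes the nested geodesics $\Gamma_\ell$, so it either preserves or reverses their order. It cannot reverse it, because there are $g+1\geq2$ necks near the first common perpendicular and only one near the last. Thus $f_1$ preserves each $\Gamma_\ell$. It then fixes pointwise the common perpendiculars of $\Gamma_2$ with $\Gamma_1$ and with $\Gamma_3$. These are distinct, so $f_1$ is the identity.

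It follows that $f$ preserves the neck of level $2$, whence $t_0=O(\eps^{1/2})$. As no center has height close to $-1$, the map $f_2$ is a translation. Since $f$ preserves a non-empty compact set, $t_0=0$.
\end{proof}

\begin{remark}
If the asymptotic planes bound a convex region, Alexandrov reflection provides a horizontal plane of symmetry~\cite[Theorem~6]{HMR}. Some other arrangement of the planes is therefore necessary in Theorem~\ref{thm:nosym}.
\end{remark}

\begin{remark}
We have not proved that the surfaces of Theorem~\ref{thm:dihedral} belong to the conjugate family of~\cite{CM}, nor that our surfaces are determined by their asymptotic planes. Also, Theorem~\ref{thm:knoids} concerns only the case $m=k$. Examples of positive genus with one or two ends and $m>k$ are expected in~\cite{CIR}, and our construction does not decide whether they exist.
\end{remark}

\end{document}
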